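\documentclass[graybox]{svmult}

\usepackage{mathptmx}
\usepackage{amsmath,amssymb}

\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\pa{\partial}
\newcommand\vp{\varphi}
\newcommand\cS{{\mathcal S}}
\newcommand\cL{{\mathcal L}}
\newcommand\cB{{\mathcal B}}
\newcommand\cH{{\mathcal H}}
\newcommand\cJ{{\mathcal J}}

\begin{document}

\title*{Cosmology Beyond Caustics via Metric-Independent Volume-Forms on the Dark Matter Sheet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Cosmology Beyond Caustics via Metric-Independent Volume-Forms}
\institute{}
\maketitle

\abstract{The unification of dark energy and dark matter by a non-Riemannian volume-form is extended from a single irrotational dust stream to collisionless matter with vorticity, crossing streams and velocity dispersion. The Einstein-Vlasov equations follow exactly, with a cosmological constant given by an integration constant times a topological degree. A classification of first-order Lagrangians shows that the minimal version of the action is essentially the only one which remains valid at caustics. On an open set of initial data the single-stream model is geodesically incomplete, whereas the new model, with the same initial geometry and a small velocity dispersion, is smooth and future complete. The Hamiltonian constraints and the Wheeler-DeWitt equation are also derived.}

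\section{Introduction}
\label{intro}

A generally covariant action may contain, besides $\sqrt{-g}$, an integration density $\Phi(B)$ built from the field strength of an antisymmetric gauge field of maximal rank \cite{TMT}. Building on \cite{GSY,AG}, Guendelman, Nissimov and Pacheva \cite{source,GNP1} used such a non-Riemannian volume-form to obtain both dark components of the universe from one scalar Lagrangian. In units with $G_N=1/16\pi$ their action is:
\be
S_0=\int d^4x\,\sqrt{-g}\,R+\int d^4x\,\bigl(\sqrt{-g}+\Phi(B)\bigr)L(\vp,X)\;,\quad
X\equiv-\tfrac12 g^{\mu\nu}\pa_\mu\vp\,\pa_\nu\vp\;.
\label{old}
\ee
The $B$-equation sets $L=-2M$ with $M$ an integration constant. The energy-momentum tensor becomes $-2Mg_{\mu\nu}+\rho_0u_\mu u_\nu$, and a hidden Noether symmetry makes $\rho_0u^\mu$ a conserved current.

Since $u_\mu\propto\pa_\mu\vp$, this dark matter has no vorticity and only one velocity at each point. Its flow lines are geodesics, so in a collapsing region they meet, and at the resulting caustic the smooth solution ends. The dark matter of the $\Lambda$-CDM model passes through caustics and forms multi-stream halos. Thus (\ref{old}) agrees with $\Lambda$-CDM only up to the first crossing. The related models of \cite{LSV,mimetic} have the same difficulty; see \cite{disformal} for a recent statement of it.

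The idea of the present paper is to put both volume-forms on the ``dark matter sheet'', the manifold swept out by the flow lines, whose map to spacetime is allowed to fold. The Riemannian volume-form is pulled back to the sheet {\em together with its sign}. This has the following consequences:

\begin{itemize}
\item
The equations of motion are exactly those of Einstein gravity with a cosmological constant and {\em collisionless} matter, cold or warm. The masses of overlapping streams add up. Their vacuum energies cancel in pairs, leaving $\Lambda=M$ times the {\em degree} of the map. The smooth dust solutions of (\ref{old}) are recovered as a special case, and the hidden symmetry now gives one conserved charge for each flow line (Sect.~\ref{model}).
\item
Among all first-order covariant Lagrangians for the fields on a four-dimensional sheet, exactly two families give dust plus a vacuum energy fixed by the integration constant. One contains (\ref{old}) and the other contains the new action. Only the second is regular at caustics (Sect.~\ref{unique}).
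\item
There are explicit initial data for which every smooth solution of (\ref{old}) is future geodesically incomplete, while the new model, with the same initial geometry and any nonzero velocity dispersion, is future complete. Both properties survive small perturbations without symmetry (Sect.~\ref{beyond}).
\end{itemize}

In Sect.~\ref{canonical} we obtain the Hamiltonian constraints of the unreduced theory and the corresponding extension of the Wheeler-DeWitt equation of \cite{source}.

\section{Dark Energy and Collisionless Dark Matter via Volume-Form Dynamics on the Sheet}
\label{model}

Let spacetime be $I\times\cS$, where $I$ is an open interval of the time $t$ and the spacelike slices $\cS$ are closed, connected and oriented. The flow lines are labelled by the points $q$ of a connected oriented manifold $Q$ of dimension $3+n$ without boundary. On $Q$ we fix a smooth closed $n$-form $\omega$ of compact support. Two cases are of main interest:
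\begin{itemize}
\item
Cold matter: $n=0$, $Q=\cS$, $\omega=1$.
\item
Warm matter: $n=3$, $Q=\cS\times\mathbb R^3$, with $\omega$ a three-form of unit integral on $\mathbb R^3$.
\end{itemize}
The sheet is $I\times Q$ with coordinates $(\tau,q)$, and $dq$ denotes the coordinate volume element on $Q$. The fields on the sheet are a map $\xi^\mu(\tau,q)$ into spacetime, a scalar $\vp(\tau,q)$ and a ``measure'' gauge field $B$ of rank $3+n$. The vector $\dot\xi^\mu\equiv\pa_\tau\xi^\mu$ is future timelike. The map $\xi$ need not be injective or of maximal rank. We set:
\be
e\equiv\sqrt{-g_{\mu\nu}(\xi)\dot\xi^\mu\dot\xi^\nu}\;,\quad
u^\mu\equiv\frac{\dot\xi^\mu}{e}\;,\quad
y\equiv\frac{\dot\vp}{e}\;,\quad Y\equiv\tfrac12y^2\;,
\label{defs}
\ee
and define two integration densities by:
\be
J\,d\tau\wedge dq\equiv\xi^*\bigl(\sqrt{-g}\,d^4x\bigr)\wedge\omega\;,\qquad
\Phi(B)\,d\tau\wedge dq\equiv dB\;.
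\label{measures}
\ee
For $n=0$ we have $J=\sqrt{-g}\,\det\Vert\pa\xi\Vert$, which vanishes at a caustic and changes sign across a fold. The action is:
\be
S=\int d^4x\,\sqrt{-g}\,R+\int d\tau\,dq\;\Omega\,L(\vp,Y)\;,\qquad \Omega\equiv J+\Phi(B)\;.
\label{new}
\ee
Here $L$ is an arbitrary smooth function. We work in the region $y>0$, $L_Y\neq0$, where subscripts denote partial derivatives. The action is invariant under reparametrizations of the flow lines, and after variation we use the gauge $\xi^0=\tau$. We assume that $\Omega$ vanishes for $q$ outside a compact set.

The density of cold matter diverges at a caustic, so we allow low regularity. It suffices that $g_{\mu\nu}$ and $\xi^\mu$ be $C^1$ and that $\vp$, $\dot\vp$, $B$ and $\Phi(B)$ be continuous. Further derivatives, including those in the Einstein tensor, are taken in the sense of distributions.

We first need a topological identity. Let $\xi_t:Q\to\cS$ be the map at time $t$. For a three-form $\eta$ on $\cS$ the integral $\int_Q\xi_t^*\eta\wedge\omega$ vanishes when $\eta$ is exact, by Stokes' theorem. Since $H^3(\cS,\mathbb R)=\mathbb R$, it equals $(\deg\xi)\int_\cS\eta$ for a number $\deg\xi$ independent of $\eta$. The maps $\xi_t$ are homotopic, so $\deg\xi$ is also independent of $t$. These facts extend to $C^1$ maps and continuous forms by approximation. Integrating over $t$ we get, for every continuous compactly supported function $\psi$ on spacetime:
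\be
\int d\tau\,dq\;J\,\psi(\xi)=(\deg\xi)\int d^4x\,\sqrt{-g}\,\psi\;.
\label{degree}
\ee
For $n=0$ the number $\deg\xi$ is the Brouwer degree. In both cases listed above $\deg\xi=1$ whenever $\xi_t$ is, at one instant, the identity or the projection onto $\cS$, respectively.

We now vary each field in (\ref{new}). Variation of $B$ gives $dL=0$. The sheet is connected, and therefore
\be
L(\vp,Y)=-2M={\rm const}
\label{Lconst}
\ee
holds with {\em one and the same constant on all streams}.

Under a compactly supported variation of $\xi$ the density $J$ changes by a total derivative, because both factors in (\ref{measures}) are closed forms. By (\ref{Lconst}) the term $\int L\,\delta J$ then vanishes. From $\delta Y=-2Y\delta e/e$ the remaining term is $-\int d\tau\,dq\,m\,\delta e$, where:
\be
m\equiv\frac{\Omega}{e}\,2YL_Y\;.
\label{mass}
\ee
The $\xi$-equation is thus:
\be
\pa_\tau(m\,u_\mu)=\tfrac12\,m\,e\,\pa_\mu g_{\kappa\lambda}\,u^\kappa u^\lambda\;.
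\label{transport}
\ee
It says that $mu_\mu$ is parallel along each flow line. Its square $-m^2$ is therefore constant, and (\ref{transport}) is equivalent to:
\be
m=m(q)\;,\qquad u^\nu\nabla_\nu u^\mu=0\quad\hbox{wherever } m(q)\neq0\;.
\label{geodesic}
\ee

The $\vp$-equation reads $\pa_\tau(m/y)=\Omega L_\vp$, and it follows from the previous ones. Indeed, (\ref{Lconst}) can be solved locally as $y=W(\vp)$, with $L_\vp+L_YWW'=0$. Hence:
\be
\pa_\tau\Bigl(\frac mW\Bigr)=-\frac{m\,e\,W'}{W}=\frac{m\,e\,L_\vp}{W^2L_Y}=\Omega L_\vp\;.
\ee

Finally, a variation of the metric gives $\delta J=\frac12Jg^{\mu\nu}\delta g_{\mu\nu}$ and $\delta Y=Yu^\mu u^\nu\delta g_{\mu\nu}$. The matter action changes by
\be
\tfrac12\int d\tau\,dq\,\bigl(-2MJ\,g^{\mu\nu}+e\,m\,u^\mu u^\nu\bigr)\,\delta g_{\mu\nu}(\xi)\;.
\ee
Applying (\ref{degree}) to the first term we obtain:
\be
G^{\mu\nu}+\Lambda g^{\mu\nu}=\tfrac12T^{\mu\nu}_{\rm DM}\;,\qquad \Lambda=M\deg\xi\;,
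\label{Einstein}
\ee
\be
T^{\mu\nu}_{\rm DM}(x)=\int dq\;m(q)\int d\tau\,e\;u^\mu u^\nu\,
\frac{\delta^{(4)}\bigl(x-\xi(\tau,q)\bigr)}{\sqrt{-g}}\;.
\label{TDM}
\ee
We have never divided by $J$, so the derivation holds at caustics of any type.

For the converse, call $M$ {\em admissible} if $L(\vp,W^2/2)=-2M$ has a smooth solution $W(\vp)>0$ with $L_Y\ne0$ on an interval which is mapped onto the whole real line by
\be
\widetilde\vp=\int\frac{d\vp}{W(\vp)}\;.
\label{clock}
\ee
For $L=Y-V(\vp)$ with bounded $V$ every $M<\frac12\inf V$ is admissible, and for $L=\ln Y$ every real $M$ is. Suppose that $g$, $\xi$ and a continuous compactly supported $m(q)$ satisfy (\ref{geodesic}), (\ref{Einstein}) and (\ref{TDM}) with admissible $M$. Define in turn:
\be
\widetilde\vp=\int_{\tau_0}^\tau e\,d\tau'\;,\qquad
\Omega=\frac{m\,e}{W^2L_Y}\;,\qquad
B=\Bigl(\int_{\tau_0}^\tau(\Omega-J)\,d\tau'\Bigr)dq\;.
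\label{reconstruct}
\ee
Then $y=W(\vp)$ and $\Phi(B)=\Omega-J$, so (\ref{Lconst}) and (\ref{mass}) hold. We have proved:

\medskip\noindent
{\bf (A)} {\em The equations of motion of (\ref{new}) are equivalent to (\ref{Lconst}), (\ref{geodesic}), (\ref{Einstein}) and (\ref{TDM}), irrespective of caustics and of the number of streams. For admissible $M$, every solution $(g,\xi,m)$ of the last three equations comes from a solution of (\ref{new}) defined on the whole time interval $I$. The fields $\vp$ and $B$ can be taken smooth whenever $g$, $\xi$ and $m$ are smooth.}
\medskip

The conservation of $m(q)$ is a Noether law. For an {\em arbitrary function} $\epsilon(q)$ consider, on smooth fields, the transformation:
\be
\delta_\epsilon\vp=\epsilon(q)\,y\;,\qquad
\delta_\epsilon B=\epsilon(q)\,\frac{\Omega}{e}\,dq\;,\qquad
\delta_\epsilon\xi^\mu=0\;,\qquad\delta_\epsilon g_{\mu\nu}=0\;.
\label{symmetry}
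\ee
It gives $\delta_\epsilon y=\epsilon\dot y/e$, hence $\delta_\epsilon L=\epsilon\dot L/e$, and also $\delta_\epsilon\Omega=\pa_\tau(\epsilon\Omega/e)$. Therefore $\delta_\epsilon(\Omega L)=\pa_\tau(\epsilon\Omega L/e)$ off-shell. The Noether charge is:
\be
\int dq\,\Bigl(\frac my\,\epsilon y+L\,\frac{\epsilon\Omega}{e}-\frac{\epsilon\Omega L}{e}\Bigr)=\int dq\;\epsilon(q)\,m(q)\;.
\ee

The physical content of (A) is as follows:

\begin{itemize}
\item
{\em Single stream.} If $n=0$ and $\xi$ is an orientation-preserving diffeomorphism, (\ref{TDM}) is dust of density $\rho_0=me/J$, with no restriction on its vorticity. Given a smooth dust solution of (\ref{old}), with the sign of $\vp$ chosen so that it increases in time, take for $\xi$ the flow of $u^\mu=-\pa^\mu\vp/\sqrt{2X}$ and pull back $\vp$ and $B$. Then $Y=X$ and $\rho_0=(1+\Phi/\sqrt{-g})\,2XL_X$, which is the density of \cite{source}, and we obtain a solution of (\ref{new}). The hidden charge of \cite{source} is the one with constant $\epsilon$.
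\item
{\em Cold matter after crossing.} Away from the caustics (\ref{TDM}) is the sum $\sum_a\rho_au_a^\mu u_a^\nu$ over the streams through the given point, with $\rho_a=me/|J|$. All $\rho_a$ are positive if $m>0$ initially. Each stream contributes $-2M\,{\rm sign}(J_a)\,g^{\mu\nu}$ to the vacuum term, and $\sum_a{\rm sign}(J_a)=1$. In a three-stream region $\Lambda=M-M+M$. One copy of (\ref{old}) for each stream would give $3M$ there and $M$ outside.
\item
{\em Warm matter.} Let the metric be smooth. Identify $Q=\cS\times\mathbb R^3$ with the unit mass shell over the initial slice, which is possible because $\cS$ is parallelizable. Let $\xi(\cdot,q)$ be the geodesic with initial condition $q$. It reaches every slice, since these are compact Cauchy surfaces. Write $m\,dq=f\sqrt h\,d^3x\,d^3p$, where $h_{ij}$ is the spatial metric and $p$ denotes orthonormal momentum components, and extend $f$ as a constant along the geodesics. By Liouville's theorem the geodesic flow maps $e\,d\tau\,\sqrt h\,d^3x\,d^3p$ to $\sqrt{-g}\,d^4x\,d^3p/p^0$. So (\ref{TDM}) becomes:
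\be
T_{\rm DM}^{\mu\nu}=\int\frac{d^3p}{p^0}\,f\,p^\mu p^\nu\;.
\label{Vlasov}
\ee
Hence {\em every} smooth solution of the Einstein-Vlasov system on $I\times\cS$, with $f$ of compact support on each slice and with admissible $\Lambda=M$, is a smooth solution of (\ref{new}). The distribution function and $\Lambda$ are both integration data, and the shape of $\omega$ drops out.
\end{itemize}

Several ingredients of (\ref{new}) have appeared before. The cosmological constant as the momentum of a three-form is due to Henneaux and Teitelboim \cite{HT}. Actions for rotating dust and for Vlasov matter in terms of flow-line labels go back to \cite{BK} and \cite{Low}, and the variable $y$ is the chemical potential of the field theory of fluids \cite{DHNS,BCP}. Non-Riemannian measures on world-volumes were used in \cite{branes}, a space-filling Nambu brane as vacuum energy is discussed in \cite{BP}, and the folded sheet is familiar in structure formation \cite{sheet}. Equations (\ref{Einstein})--(\ref{TDM}) can of course be obtained by adding a particle action to a separate cosmological term. What is new here is that a single two-measure Lagrangian generates both terms and continues to do so after the sheet folds. Later unified models, such as \cite{GNP2,review,silent,solid}, are single-stream media. The completion of \cite{BR} avoids caustics by replacing dust with a complex scalar field, which reproduces dust only in a limit.

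\section{Classification of Lagrangians and Uniqueness of the Action}
\label{unique}

Let $n=0$. Consider an arbitrary Lagrangian density $\cL$ depending on $g_{\mu\nu}(\xi)$, $\pa_\alpha\xi^\mu$, $\vp$, $\pa_\alpha\vp$ and $\Phi(B)$, where $\alpha$ runs over the four sheet coordinates. A set of values of these variables will be called a configuration. We require covariance under orientation-preserving changes of spacetime coordinates, of the labels $q$, and of the parameter $\tau\to\tau'(\tau,q)$. This class contains both (\ref{old}), pulled back to the sheet, and (\ref{new}).

Where $J\ne0$, the map $\xi$ identifies the tangent spaces of the sheet and of spacetime. Besides $\vp$, a configuration then consists of a metric, a timelike direction $u^\mu$, a four-form, and the covector
\be
\pa_\mu\vp=-y\,u_\mu+b\,s_\mu\;,\qquad s^\mu s_\mu=1\;,\quad s^\mu u_\mu=0\;,\quad b\ge0\;.
\ee
In an orthonormal frame containing $u$ and $s$ the only remaining data are $\vp$, $y$, $b$ and $\chi\equiv\Phi/J$. Thus, for either sign of $J$:
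\be
\cL=J\,F(\chi,\vp,y,b)\;,\qquad X=\tfrac12(y^2-b^2)\;,\quad Y=\tfrac12y^2\;.
\ee
We take $F$ of class $C^2$ on a connected open set with $y,b>0$. The $B$-equation states that $F_\chi$ is constant.

A variation of the metric gives $\delta\chi=-\frac12\chi g^{\mu\nu}\delta g_{\mu\nu}$ and $\delta y=\frac12y\,u^\mu u^\nu\delta g_{\mu\nu}$. From $b^2=y^2+g^{\mu\nu}\pa_\mu\vp\,\pa_\nu\vp$ we also get $\delta b=(y\,u^\mu s^\nu-\frac12b\,s^\mu s^\nu)\delta g_{\mu\nu}$. The energy-momentum tensor of one stream is therefore ${\rm sign}(J)$ times:
\be
\Theta^{\mu\nu}=(F-\chi F_\chi)g^{\mu\nu}+yF_y\,u^\mu u^\nu+yF_b\,(u^\mu s^\nu+s^\mu u^\nu)-bF_b\,s^\mu s^\nu\;.
\label{Theta}
\ee
We say that $\cL$ gives an {\em exact unification} if, at every configuration,
\be
\Theta^{\mu\nu}=U(F_\chi)\,g^{\mu\nu}+\rho\,w^\mu w^\nu\;,\qquad\rho\neq0\;,\quad w^\mu w_\mu=-1\;,
\label{exact}
\ee
for a fixed $C^1$ function $U$. In words, the source is dust plus a vacuum term determined by the integration constant. We do not assume $w^\mu=u^\mu$.

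Compare (\ref{Theta}) and (\ref{exact}) on the two-plane orthogonal to $u$ and $s$. There a multiple of the unit matrix equals a matrix of rank at most one, so both vanish. Writing $L\equiv F_\chi$ we find:
\be
F=U(L)+\chi L\;.
\label{Clairaut}
\ee
The differential of this relation is:
\be
F_\vp\,d\vp+F_y\,dy+F_b\,db=\bigl(\chi+U'(L)\bigr)\,dL\;.
\label{dF}
\ee
Since $\rho\ne0$, the derivatives $F_y$ and $F_b$ do not both vanish. Hence $\chi+U'(L)\neq0$, $L_\chi=0$, and $(L_y,L_b)$ is a nonzero multiple of $(F_y,F_b)$.

The last three terms in (\ref{Theta}) must form a matrix of rank one. Its determinant in the $(u,s)$ plane is $-yF_b(bF_y+yF_b)$, so:
\be
L_b\,\bigl(b\,L_y+y\,L_b\bigr)=0\;.
\label{dichotomy}
\ee
The two factors cannot vanish together, because $b>0$ and $(L_y,L_b)\ne0$. Their zero sets are thus closed and disjoint, and by connectedness one factor vanishes identically. Locally this leaves two families:
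\begin{align}
{\rm (I)}\qquad&\cL=J\,U(L)+\Phi L\;,\qquad L=L(\vp,X)\;,\quad L_X\neq0\;,\label{typeI}\\
{\rm (II)}\qquad&\cL=J\,U(L)+\Phi L\;,\qquad L=L(\vp,Y)\;,\quad L_Y\ne0\;.\label{typeII}
\end{align}
In (I) the dust term is proportional to $\pa^\mu\vp\,\pa^\nu\vp$, so (\ref{exact}) requires $b<y$. In (II) it is proportional to $u^\mu u^\nu$ and $b$ is unrestricted. Substitution in (\ref{Theta}) shows that, with this proviso, both families satisfy (\ref{exact}) wherever $\chi+U'\neq0$.

Now take a caustic configuration at which $\pa_\alpha\xi^\mu$ has rank three, as at a fold or a cusp, with $\Phi\neq0$ and $y>0$. Suppose that $\cL$ is $C^1$ near it and gives an exact unification on each side $\pm J>0$, wherever $b\neq0$. At rank three $dJ\ne0$, so $J,\Phi,\vp,y$ can be completed to local coordinates on the space of configurations. We work in a small coordinate cube. Each of its halves stays connected when the codimension-three set $b=0$ is removed, so each half belongs to one family.

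Let $k^\alpha$ be the null vector of $\pa_\alpha\xi^\mu$ at the caustic configuration, and choose a nearby value of $\pa_\alpha\vp$ with $k^\alpha\pa_\alpha\vp\neq0$. In the identity $k^\alpha\pa_\alpha\vp=(k^\alpha\pa_\alpha\xi^\mu)\,\pa_\mu\vp$ the bracket tends to zero as $\pa_\alpha\xi^\mu$ approaches its caustic value from either side. Since $y$ stays bounded, $b\to\infty$. This excludes (I) on both sides.

So $\cL=JU_\pm(L_\pm)+\Phi L_\pm$ for $\pm J>0$, where $L_\pm$ depend only on $\vp$ and $Y$. Continuity of $\pa\cL/\pa\Phi$ at $J=0$ gives $L_+=L_-$. Continuity of $\pa\cL/\pa J$ then gives $U_+=U_-$ on the range of $L$. In particular $J$ cannot be replaced by $|J|$. We arrive at:

\medskip\noindent
{\bf (B)} {\em Every covariant first-order Lagrangian of $(\xi,\vp,B)$ in the above class which gives an exact unification is locally of the form (\ref{typeI}) or (\ref{typeII}). If it does so on both sides of a rank-three caustic configuration and is $C^1$ across it, then near that configuration it is of the form (\ref{typeII}), with the signed density $J$ and with the same $L$ and $U$ on both sides.}
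\medskip

The symmetric coupling $U(L)=L$ turns (I) into (\ref{old}) and (II) into (\ref{new}). For general $U$ the variations of Sect.~\ref{model} are unchanged, except that $\Omega=\Phi+JU'(L)$ and $\Lambda=-\frac12U(-2M)\deg\xi$. The function $U$ thus only fixes how $\Lambda$ depends on the integration constant.

\section{Cosmological Evolution Beyond Caustics}
\label{beyond}

Fix an admissible $M>0$. Initial data for (\ref{old}) consist of a spatial metric $h_{ij}$, an extrinsic curvature $K_{ij}$ (positive for expansion), the scalar $\widetilde\vp$ of (\ref{clock}) and a density $\rho_0>0$. They are taken smooth and subject to the Einstein constraints. The velocity is $u_i=-\pa_i\widetilde\vp$. With $\gamma=(1+h^{ij}u_iu_j)^{1/2}$ and $v_i=u_i/\gamma$, the energy and momentum densities of the dust are $E=\rho_0\gamma^2$ and $j_i=Ev_i$.

We first apply the standard focusing argument. In a smooth solution of (\ref{old}) the variable $\widetilde\vp$ increases with proper time $s$ at unit rate. A flow line therefore cannot leave the branch $\sqrt{2X}=W(\vp)$ in finite proper time, and the continuity equation keeps $\rho_0>0$ along it. The flow is geodesic and irrotational, with $R_{\mu\nu}u^\mu u^\nu=\rho_0/4-M$. The Raychaudhuri equation for $\theta=\nabla_\mu u^\mu$ gives:
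\be
\frac{d\theta}{ds}\le M-\frac{\theta^2}{3}\;.
\label{Ray}
\ee
Suppose that at some point of the initial slice
\be
\theta_0<-\sqrt{3M}\;.
\label{focus}
\ee
Comparison with the solution $-\sqrt{3M}\coth\bigl[\sqrt{M/3}\,(s_*-s)\bigr]$ of the corresponding equality shows that $\theta$ cannot stay finite up to
\be
s_*=\sqrt{3/M}\;{\rm arcoth}\bigl(|\theta_0|/\sqrt{3M}\bigr)\;.
\ee
This geodesic is thus incomplete in every smooth solution containing the data.

Next we give the same data a velocity dispersion $\sigma>0$ {\em without changing the initial geometry}. Choose a smooth function $\beta(p^0)\ge0$ which vanishes on the unit mass shell for $|p|\geq\sigma$, and put:
\be
\int d^3p\;\beta\,p^0=1\;,\qquad
\kappa\equiv\int d^3p\;\beta\,\frac{|p|^2}{3p^0}\;,\qquad 0<\kappa<\tfrac13\min(1,\sigma^2)\;.
\ee
Let $\widetilde u^\mu$ be a unit timelike vector with three-velocity $\widetilde v_i$. For $f=\widetilde\rho\,\beta(-\widetilde u_\mu p^\mu)$ the tensor (\ref{Vlasov}) equals $\widetilde\rho\,[(1+\kappa)\widetilde u^\mu\widetilde u^\nu+\kappa g^{\mu\nu}]$. Its energy and momentum densities coincide with $E$ and $j_i$ if:
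\be
\widetilde\rho=E\,\frac{1-\widetilde v^2}{1+\kappa\widetilde v^2}\;,\qquad
\frac{(1+\kappa)\,\widetilde v_i}{1+\kappa\widetilde v^2}=v_i\;.
\label{match}
\ee
The second equation has the smooth solution:
\be
\widetilde v_i=\frac{2v_i}{1+\kappa+\sqrt{(1+\kappa)^2-4\kappa v^2}}\;,\qquad|\widetilde v|\le|v|<1\;.
\label{vtilde}
\ee
Hence $(h,K,f)$ solves the Einstein-Vlasov constraints exactly. We call it the {\em warm counterpart} of the dust data. Its initial stresses differ from those of the dust by $O(\sigma^2)$.

For the evolution of the warm counterpart we use two published theorems on the Einstein-Vlasov system with $\Lambda>0$ on $\cS=T^3$:

\begin{itemize}
\item
Take plane-symmetric data with $f\ge0$ of compact support, on a slice where the area of the symmetry orbits is constant and increases towards the future. Then the solution exists for all later values of this area and is future causally geodesically complete. No smallness is required (\cite{TR}, Theorems 2.2 and 3.2).
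\item
For smooth data these solutions are future stable without symmetry \cite{Nungesser,AR}. That is, all smooth solutions of the constraints which are sufficiently close to the given data, in Sobolev norms of a fixed finite order (weighted in momentum for $f$), have future causally geodesically complete maximal Cauchy developments.
\end{itemize}

It remains to find data to which both (\ref{focus}) and these theorems apply. Take $h_{ij}=\delta_{ij}$ on $T^3$, a coordinate $r$ of period one along the first axis, and $K_{ij}={\rm diag}(K_1(r),H(r),H(r))$. The constraints reduce to:
\be
2K_1H+H^2=M+\tfrac12E\;,\qquad H'=\tfrac14\,j_r\;.
\ee
For any constants $D,A>0$ and a positive integer $k$ set:
\be
u_r=-A\sin2\pi kr\;,\quad\rho_0=\frac D\gamma\;,\quad
H=H_0+\frac{DA}{8\pi k}\cos2\pi kr\;,\quad
K_1=\frac{M+\frac12D\gamma-H^2}{2H}\;,
\label{data}
\ee
where $H_0=\sqrt{(M+D/2)/3}$ and the other components of $u_i$ vanish. Then $E=D\gamma$ and $j_r=Du_r$, so the constraints hold. Also $u_r$ has zero mean, so $\widetilde\vp$ is single-valued. These data describe a flat Friedmann universe of density $D$ with one velocity mode of amplitude $A$.

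For large $k$ we have $H>0$, so the orbits expand. At $r=0$ the velocity vanishes and:
\be
\theta_0=K_1+2H-2\pi kA=3H_0-2\pi kA+O(1/k)\;.
\ee
Thus (\ref{focus}) also holds for large $k$, however small $A$ is.

The warm counterpart of (\ref{data}) is plane-symmetric and has compact support, so both theorems apply to it. The inequality (\ref{focus}) is an open condition. For fixed $\beta$, Eqs.~(\ref{match})--(\ref{vtilde}) define a map which is continuous from dust data in $C^{l+1}$ to distribution functions in $C^l$, for every $l$, with locally uniformly bounded supports. Nearby dust data therefore have warm counterparts in the stability neighbourhood. Their Cauchy developments can be written as $I\times T^3$ with the initial slice as a leaf \cite{BS}, and by (A) they are smooth solutions of (\ref{new}). This proves:

\medskip\noindent
{\bf (C)} {\em Let $M>0$ be admissible, let $D,A>0$ be arbitrary, and let $k$ be sufficiently large. For every $\sigma>0$ the data (\ref{data}) have an open neighbourhood among the smooth initial data of (\ref{old}) with this $M$, no symmetry being assumed, in which the following holds. Every smooth solution of (\ref{old}) containing the data is future timelike geodesically incomplete. The warm counterpart, which has the same $h_{ij}$, $K_{ij}$, $E$, $j_i$ and $\Lambda$, evolves into a smooth and future causally geodesically complete solution of (\ref{new}) with $n=3$.}
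\medskip

The streams in these complete solutions do cross. In the plane-symmetric solution choose the labels so that the origin of $\mathbb R^3$ corresponds to the initial velocity field (\ref{data}), and take $\omega\ne0$ there. This congruence is irrotational. Vlasov matter satisfies the strong energy condition, so (\ref{Ray}) holds again and the Jacobian vanishes at some $s\le s_*$. The two transverse Jacobi fields are Killing vectors and do not vanish. The longitudinal one solves a scalar linear second-order equation, so its zero is simple. Hence $J$ changes sign, and it is the identity (\ref{degree}) which keeps $\Lambda$ constant afterwards.

The contrast between dust and Vlasov matter is well known in general relativity (see e.g. \cite{Tchapnda}), and the analytic estimates behind (C) are those of \cite{TR,Nungesser,AR}. Statement (A) makes them available to a unified model of the dark sector. The neighbourhood in (C) depends on $\sigma$, and we do not claim global existence for exactly cold matter. For $n=0$, (A) supplies the action and the field equations at and beyond caustics; local solutions of the multi-dust equations near a caustic have been constructed in spherical symmetry by Bick \cite{Bick}.

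\section{Hamiltonian Constraints and Wheeler-DeWitt Equation}
\label{canonical}

In this section we take $m>0$, with fall-off sufficient for the integrals over $Q$ to converge. Let $N$ and $N^i$ be the lapse and shift, and write $\Phi(B)=\dot\cB+\pa_A\cB^A$, where $A$ labels coordinates on $Q$. In the gauge $\xi^0=\tau$ we have $J=N\sqrt h\,\cJ$, where $\cJ\,dq=d\xi^1\wedge d\xi^2\wedge d\xi^3\wedge\omega$ at fixed $\tau$. So $J$ contains no velocities, and the momenta conjugate to $\cB$, $\vp$ and $\xi^i$ are:
\be
\pi_B=L\;,\qquad p_\vp=\frac my\;,\qquad P_i=\frac me\,h_{ij}\bigl(\dot\xi^j+N^j\bigr)\;.
\ee
Solving the first relation as $y=W(\vp,\pi_B)$ gives $m=W p_\vp$. Since $e^2=N^2-h_{ij}(\dot\xi^i+N^i)(\dot\xi^j+N^j)$, we have:
\be
p_\vp\dot\vp+P_i(\dot\xi^i+N^i)=\frac{mN^2}{e}=N\sqrt{m^2+h^{ij}P_iP_j}\;.
\ee
The matter Hamiltonian is therefore:
\be
H_{\rm matter}=\int dq\,\Bigl[N\sqrt{m^2+h^{ij}P_iP_j}-N^iP_i-\pi_B\,N\sqrt h\,\cJ+\cB^A\pa_A\pi_B\Bigr]\;,
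\ee
with all metric variables evaluated at $\xi(q)$. The multipliers $\cB^A$ impose $\pi_B=-2M$, independent of $q$. By the definition of $\deg\xi$ the Hamiltonian and momentum constraints become:
\begin{align}
\cH_\perp&=\cH_\perp^{\rm grav}+2M(\deg\xi)\sqrt h+\int dq\,\sqrt{m^2+h^{ij}P_iP_j}\;\delta^{(3)}(x-\xi)\;,\label{Hperp}\\
\cH_i&=\cH_i^{\rm grav}-\int dq\,P_i\;\delta^{(3)}(x-\xi)\;,
\end{align}
where $\cH^{\rm grav}$ denotes the vacuum ADM expressions. The variables $\vp$, $p_\vp$ and $\pi_B$ enter only through $m(q)$ and $M$. These Poisson-commute with each other and with the gravitational and particle variables. The constraints are thus the usual first-class constraints of gravity with free particles and a cosmological constant, in which the masses and $\Lambda$ have become conserved momenta. The coordinate conjugate to $m(q)$ is the proper time $\widetilde\vp(q)$.

Finally, consider a spatially flat Friedmann metric with scale factor $a$ and unit comoving volume. Take $n=3$, labels $q=(x,z)$ with $z\in\mathbb R^3$, and $\xi^i=x^i+\zeta^i(t,z)$, the other fields being independent of $x$. Then $\deg\xi=1$ and (\ref{Hperp}) reduces to:
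\be
-\frac{p_a^2}{24a}+2Ma^3+\int d^3z\,\sqrt{m(z)^2+P(z)^2/a^2}=0\;.
\ee
The quantities $M$, $m(z)$ and $P_i(z)$ commute with this constraint and with one another. Upon quantization they can be replaced by their eigenvalues, whose distribution must be isotropic for the reduction to be consistent. With the variable $\widetilde a=\frac4{\sqrt3}a^{3/2}$ and the operator ordering of \cite{source}, the Wheeler-DeWitt equation reads:
\be
\Bigl[-\frac12\frac{\pa^2}{\pa\widetilde a^2}-\frac38M\widetilde a^2
-\int d^3z\,\sqrt{m^2+P^2\Bigl(\frac{\sqrt3}{4}\widetilde a\Bigr)^{-4/3}}\;\Bigr]\psi_{\rm grav}(\widetilde a)=0\;.
\label{WDW}
\ee
For $P_i=0$ this is the inverted harmonic oscillator of \cite{source}, with eigenvalue ${\mathcal E}=\int d^3z\,m$. With velocity dispersion the last term still tends to ${\mathcal E}$ at large $\widetilde a$. At small $\widetilde a$ it grows like $\widetilde a^{-2/3}$, so the same dark component behaves as radiation in the early universe.

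\end{document}
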